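\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Optimal Feed-link Placement by Matrix Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point $p$ is to be joined to a polygonal road network by one segment, a feed-link, so that the worst ratio of travel distance to Euclidean distance from $p$ to a point of the polygon is as small as possible. Savi\'c and Stojakovi\'c proved that the best feed-link can be found in linear time.

We give a short, self-contained proof of their theorem. We show that the ratios form a totally monotone array. The algorithm is then one matrix search at the vertices, followed by one stack scan on each side.
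\end{abstract}

\section{Introduction}

A location of interest, such as a hospital, often lies on none of the recorded roads of a network, and has to be attached to it before travel distances can be measured. One way to do this is to add a single segment, called a \emph{feed-link}. The shortest such segment can be a poor choice, since it may force a long trip to a nearby place.

Aronov et al.~\cite{aronov} proposed to choose the feed-link that minimizes the \emph{dilation}, the largest detour factor from the new location to a point on the boundary of the surrounding face. For a face with $n$ vertices they found this link by computing upper envelopes in $O(\lambda_7(n)\log n)$ time, where $\lambda_7$ is a nearly linear Davenport--Schinzel bound.

Savi\'c and Stojakovi\'c~\cite{savic} reduced the time to $O(n)$, for an arbitrary point and a polygon that need not be simple. They split the dilation into a left and a right part, and follow each part by simulating a lever that slides along a chain of hyperbolic arcs. The simulation has three kinds of states and twelve types of transitions, and relies on a separate convex hull computation to predict the jumps of the lever. The two outputs are then merged according to nine combinations of states.

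We prove the same theorem, in the same generality and the same model of computation, without splitting the dilation and without a simulation. The proof rests on one observation, Lemma~\ref{lem:points}: as the link moves forward around the polygon, a target that has caught up with an earlier target in dilation never falls behind it again. This holds whichever way around the polygon the two targets are reached. Two standard routines then finish the work, and we include their proofs.

Several ingredients come from earlier work. The parametrization, the function $t-h(t)$ and the tangency formula used below appear in~\cite{savic}. The closest precursor of our observation is Lemma~2 in the arXiv version of that paper, which says that the worst target for the left dilation moves monotonically. Matrix searching, and the device of padding a cyclic array to which it is applied, are due to Aggarwal et al.~\cite{smawk}. The stack scan is the one of Graham~\cite{graham} and Andrew~\cite{andrew}. Treating the vertices first and the sides afterwards is a plan also used for geodesic farthest-point diagrams~\cite{oh,lubiw}.

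Section~\ref{sec:notation} states the problem, and Section~\ref{sec:view} proves the monotonicity property. In Section~\ref{sec:envelope} we use it to compute the dilation of all feed-links, and in Section~\ref{sec:min} we select the best one.

\section{Notation and problem statement}
\label{sec:notation}

Let $P$ be a closed polygonal curve in the plane with vertices $v_0,\dots,v_{n-1}$, consecutive ones being distinct, and let $L$ be its length. The curve may intersect itself. As in~\cite{savic}, such intersections are not junctions: points of $P$ are positions along the curve, and $\dist(q,r)$ is the length of the shorter of the two arcs between $q$ and $r$. Given a point $p$ in the plane, the \emph{dilation via} $q\in P$ is
\[
  \max_{r\in P}\ \frac{|pq|+\dist(q,r)}{|pr|}.
\]
The feed-link $pq$ is \emph{optimal} if $q$ minimizes this quantity. Following~\cite{savic}, we use real arithmetic and assume that polynomial equations of bounded degree can be solved in constant time.

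If $p$ lies on $P$, which can be tested in $O(n)$ time, the maximum has to be read as a supremum over $|pr|>0$. Fix a position $q_0$ of $p$ on $P$. For every $q\neq q_0$ the ratio is unbounded as $r$ approaches $q_0$, so $q_0$ is optimal. From now on we assume $p\notin P$.

Let $P(t)$ be the $L$-periodic arc length parametrization with $P(0)=v_0$. Put $h(t)=|pP(t)|>0$, and write $D(t)$ for the dilation via $P(t)$. Going around $P$ twice, we meet vertices at parameters $0=e_0<e_1<\dots<e_{2n}=2L$, where $e_n=L$. We call $S_j=[e_j,e_{j+1}]$, $0\le j<2n$, the $j$-th \emph{side}. By Pythagoras' theorem,
\begin{equation}
\label{eq:h}
  h(x)^2=(x-m_j)^2+d_j^2 \qquad\text{for } x\in S_j,
\end{equation}
where $d_j$ is the distance from $p$ to the line of that side and $m_j$ locates the foot of the perpendicular. All the numbers $e_j,m_j,d_j$ can be computed in $O(n)$ time.

\section{A monotone view of the problem}
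\label{sec:view}

The triangle inequality gives $|h(t)-h(t')|\le|t-t'|$. Hence both
\[
  a(t)=t-h(t) \qquad\text{and}\qquad b(t)=t+L+h(t)
\]
are nondecreasing. For a link parameter $t\in[0,L]$ and a target parameter $x\in[0,2L]$, define
\begin{equation}
\label{eq:f}
  f(t,x)=
  \begin{cases}
    1, & x\le t,\\
    (x-a(t))/h(x), & t\le x\le t+L/2,\\
    (b(t)-x)/h(x), & t+L/2\le x\le t+L,\\
    (t+L)/x, & t+L\le x.
  \end{cases}
\end{equation}
The formulas agree where their ranges meet, so $f$ is continuous and positive. For $x\in[t,t+L]$ the value $f(t,x)$ is the ratio $(|pq|+\dist(q,r))/|pr|$ with $q=P(t)$ and $r=P(x)$, which is at least $1$. The first and last lines are padding, and are at most $1$. Thus $D(t)=\max_x f(t,x)$.

\begin{lemma}
\label{lem:points}
Let $t<t'$ and $x\le y$. If $f(t,x)\le f(t,y)$, then $f(t',x)\le f(t',y)$.
\end{lemma}

\begin{proof}
We may assume $x<y$. If $y>t+L$, then \eqref{eq:f} gives $f(t,y)<f(t,x)$, contrary to the hypothesis. So $y\le t+L$, and therefore $f(t',y)\ge1$. This settles the case $x\le t'$, in which $f(t',x)=1$.

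In the remaining case $x,y\in[\tau,\tau+L]$ for every $\tau\in[t,t']$, and
\[
  \frac{h(y)}{h(x)}\cdot\frac{f(\tau,y)}{f(\tau,x)}=
  \begin{cases}
    1-\dfrac{y-x}{b(\tau)-x}, & \tau+L/2\le x,\\[2.5ex]
    \dfrac{b(\tau)-y}{x-a(\tau)}, & x\le\tau+L/2\le y,\\[2.5ex]
    1+\dfrac{y-x}{x-a(\tau)}, & y\le\tau+L/2.
  \end{cases}
\]
All numerators and denominators are positive, and $a$ and $b$ are nondecreasing. So each of the three expressions is nondecreasing in $\tau$. Their ranges are consecutive closed intervals, and hence $f(\tau,y)/f(\tau,x)$ is nondecreasing on all of $[t,t']$.
\end{proof}

We now group the targets by side. The functions
\[
  g_j(t)=\max_{x\in S_j}f(t,x), \qquad 0\le j<2n,
\]
are continuous and positive on $[0,L]$, and $D=\max_j g_j$ is their upper envelope. For $j<k$, we say that $k$ \emph{beats} $j$ at $t$ if $g_k(t)\ge g_j(t)$, and that $j$ beats $k$ otherwise. The \emph{winner} $w(t)$ is the largest index $j$ with $g_j(t)=D(t)$. It beats every other index at $t$.

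\begin{lemma}
\label{lem:sides}
Let $j<k$. If $k$ beats $j$ at $t$, then it does so at every larger parameter. Equivalently, if $j$ beats $k$ at $t$, then it does so at every smaller parameter. In particular, $w$ is nondecreasing.
\end{lemma}

\begin{proof}
Suppose that $k$ beats $j$ at $t$, let $t'>t$, and choose $y\in S_k$ with $f(t,y)=g_k(t)$. Every $x\in S_j$ satisfies $x\le y$ and $f(t,x)\le f(t,y)$. By Lemma~\ref{lem:points}, $f(t',x)\le f(t',y)\le g_k(t')$, so $g_j(t')\le g_k(t')$. Taking $k=w(t)$ shows that no index smaller than $w(t)$ wins at $t'$.
\end{proof}

\section{Computing the envelope}
\label{sec:envelope}

\subsection{Constant time operations}

As long as the link stays on one side, each $g_j$ has a description of constant size. This gives the three operations that the algorithm needs.

\begin{lemma}
\label{lem:ops}
Given indices $i<n$ and $j,k<2n$, and a closed interval $I\subseteq S_i$, we can in constant time
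\begin{enumerate}
  \item[(i)] evaluate $g_j$ at a given point of $I$;
  \item[(ii)] find the smallest $t\in I$ with $g_k(t)\ge g_j(t)$, if there is one;
  \item[(iii)] find a point of $I$ at which $g_j$ is smallest.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:h}, the derivative of $(x-u)/h(x)$ on $S_j$ has the sign of $d_j^2-(x-m_j)(m_j-u)$. So this function of $x$ is monotone if $u=m_j$, and otherwise its only possible stationary point is $c_j(u)=m_j+d_j^2/(m_j-u)$. In view of \eqref{eq:f}, $g_j(t)$ is the largest value of $f(t,x)$ over those of the seven \emph{candidates}
\[
  e_j,\quad e_{j+1},\quad t,\quad t+L/2,\quad t+L,\quad c_j(a(t)),\quad c_j(b(t))
\]
that are defined and lie in $S_j$. This proves (i).

For the other two parts we remove the square root in $h(t)$. If $d_i=0$, then $h$ is linear on $S_i$, and we put $z=t$. Otherwise we put $z=t-m_i+h(t)$. This is positive and strictly increasing on $S_i$, and
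\[
  t=m_i+\tfrac12\bigl(z-d_i^2/z\bigr),\qquad h(t)=\tfrac12\bigl(z+d_i^2/z\bigr).
\]
Call a function \emph{simple} if it is a rational function of $z$ of bounded degree. Two different simple functions agree at $O(1)$ points, which can be found in constant time. Each candidate is simple, or is nowhere defined and can be ignored. By \eqref{eq:h}, substituting a candidate lying in $S_j$ into the square of any line of \eqref{eq:f} also gives a simple function.

Cut $I$ at its ends, at the points where a candidate is undefined, and at the points where two different candidates meet. Between consecutive cuts the order of the candidates is fixed. This order determines which of them lie in $S_j$, and which line of \eqref{eq:f} applies to each. Cut again wherever two different functions among the resulting squared values meet. There are now $O(1)$ cuts, and between consecutive ones $g_j^2$ is a known simple function. Do the same for $g_k$.

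By continuity, the point sought in (ii) is a cut or an isolated zero of $g_k^2-g_j^2$ between cuts. The minimum in (iii) is attained at a cut or at an isolated zero of the derivative of $g_j^2$ between cuts. We compute these $O(1)$ points and test them using (i).
\end{proof}

\subsection{Winners at the vertices}

Lemma~\ref{lem:sides} says that the matrix with entries $g_j(e_i)$ is totally monotone, so its row maxima can be found by the algorithm of Aggarwal et al.~\cite{smawk}. The following proof is theirs.

\begin{lemma}
\label{lem:vertices}
The winners $w(e_0),\dots,w(e_n)$ can be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
Suppose we are given some vertex parameters $t_1<\dots<t_m$ and an increasing list $J$ of indices that contains their winners. We show how to find these winners in $O(m+|J|)$ time. There is nothing to do if $m=0$.

First we shorten $J$ to at most $m$ indices. We go through $J$ in order, keeping a stack $j_1<\dots<j_s$ in which $j_l$ beats $j_{l+1}$ at $t_l$ for each $l<s$. Let $k$ be the next index. While the stack is nonempty and $k$ beats its top element $j_s$ at $t_s$, we pop $j_s$. No winner is lost, because by Lemma~\ref{lem:sides} the index $j_s$ is beaten by $k$ at $t_s,\dots,t_m$, and by $j_{s-1}$ at $t_1,\dots,t_{s-1}$. After that, we push $k$ if $s<m$. If $s=m$ we discard $k$, since $j_m$ beats it at $t_m$ and hence at all of $t_1,\dots,t_m$. Each index is pushed and popped at most once, so this takes $O(|J|)$ time.

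Next we find the winners at $t_2,t_4,\dots$ recursively, using the shortened list. For odd $l$, we search for $w(t_l)$ in the part of that list from $w(t_{l-1})$ to $w(t_{l+1})$, going to the end of the list where a neighbor is missing. These parts share only their ends, so the searches take $O(m)$ time together. The recursive call has at most $m/2$ parameters and at most $m$ indices, and the total time is $O(|J|+m+m/2+\cdots)=O(m+|J|)$.
\end{proof}

\subsection{The envelope along a side}

Since $w$ is nondecreasing, only the $N_i=w(e_{i+1})-w(e_i)+1$ indices from $w(e_i)$ to $w(e_{i+1})$ can win on $S_i$.

\begin{lemma}
\label{lem:scan}
Given $w(e_i)$ and $w(e_{i+1})$, where $i<n$, we can in $O(N_i)$ time cut $S_i$ into at most $N_i$ closed intervals and label each of them with an index $j$ such that $D=g_j$ on it.
\end{lemma}

\begin{proof}
We insert the $N_i$ functions in increasing order of index. Let $G$ be the maximum of those inserted so far. We store $G$ as a stack of consecutive closed intervals covering $S_i$, the rightmost on top, each labeled with an index $j$ such that $G=g_j$ on it. At the start, the stack holds $S_i$ with label $w(e_i)$.

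Let $g_k$ be the next function. By Lemma~\ref{lem:sides} and continuity, the set of $t\in S_i$ with $g_k(t)\ge G(t)$ is empty or of the form $[c,e_{i+1}]$. If $g_k(e_{i+1})<G(e_{i+1})$, it is empty and nothing changes. Otherwise we pop the top interval for as long as $g_k\ge G$ at its left endpoint. If the stack becomes empty, then $c=e_i$. If not, $c$ lies in the top interval; we find it by Lemma~\ref{lem:ops}(ii) and shorten that interval to end at $c$. In both cases we then push $[c,e_{i+1}]$ with label $k$.

Each function causes at most one push, and every test, push and pop takes constant time. At the end $G=D$ on $S_i$.
\end{proof}

\section{Minimizing the dilation}
\label{sec:min}

It remains to take the lowest point of the envelope. The whole procedure is given in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Optimal Feed-link}
\label{alg:main}
\begin{algorithmic}
  \State Compute $w(e_0),\dots,w(e_n)$. \Comment{Lemma~\ref{lem:vertices}}
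  \For{$i\leftarrow 0$ to $n-1$}
    \State Cut $S_i$ into labeled intervals. \Comment{Lemma~\ref{lem:scan}}
    \State On each interval, minimize $g_j$, where $j$ is its label. \Comment{Lemma~\ref{lem:ops}(iii)}
  \EndFor
  \State Return $P(t)$ for the parameter $t$ that gave the smallest value.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
For every polygon $P$ with $n$ vertices, simple or not, and every point $p$ in the plane, an optimal feed-link can be computed deterministically in $O(n)$ time.
\end{theorem}

\begin{proof}
The case $p\in P$ was settled in Section~\ref{sec:notation}. Otherwise we run Algorithm~\ref{alg:main}. The labeled intervals cover $[0,L]$, and on each of them the function being minimized equals $D$, so the output is optimal. The first line takes $O(n)$ time. The $i$-th iteration of the loop takes $O(N_i)$ time, and
\[
  \sum_{i=0}^{n-1}N_i=w(e_n)-w(e_0)+n<3n. \qedhere
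\]
\end{proof}

\section{Conclusion}

We reproved the linear time bound of~\cite{savic} by viewing the dilation as the upper envelope of $2n$ functions, any two of which change order at most once. For $p\notin P$ the algorithm also describes the dilation of every feed-link, using fewer than $3n$ labeled intervals.

Outside Lemma~\ref{lem:ops}, we used only that $h$ is positive, $L$-periodic and $1$-Lipschitz. That lemma needs just \eqref{eq:h} in addition, so the proof applies unchanged to closed polygonal curves in any fixed dimension. For the variants with obstacles or curved sides raised in~\cite{savic}, one would have to supply the pieces of $h$ and the three operations of Lemma~\ref{lem:ops}. We have not pursued this here.

\end{document}
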